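\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\eis}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
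\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Splitting fields of torsors]{Splitting fields of torsors under abelian varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10; 11S15; 11S25; 14F30; 14L05}
\keywords{Period-index problem; Weil--Ch\^atelet group; Eisenstein polynomials; formal groups; Frobenius slopes; Fargues--Fontaine curve}

\begin{document}

\begin{abstract}
We attach a convex polygon to a torsor under an abelian variety over a $p$-adic field, and we show that it governs the ramification of the splitting fields. This gives the index of every torsor up to a bounded factor, with no hypothesis on the field or on the reduction. It also gives the best period-index exponent in the case of bad reduction, which the Newton polygon does not determine.
\end{abstract}

\maketitle
\tableofcontents

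\section*{Introduction}

The period of a torsor $\xi$ under an abelian variety $A$ of dimension $g$ over a field $K$ is its order in $H^1(K,A)$, and its index is the gcd of the degrees of its splitting fields. The problem of computing the index goes back to Lang and Tate \cite{LT58}, who proved that $\per(\xi) \mid \ind(\xi) \mid \per(\xi)^{2g}$. Suppose that $K$ is a finite extension of $\Qp$. If $A$ has good reduction and the period is prime to $p$, Lang and Tate showed that $L$ splits $\xi$ exactly when $\per(\xi)$ divides the ramification index of $L/K$. Lichtenbaum \cite{Lic68} proved that the index equals the period if $g=1$, and Gerritzen \cite{Ger73} found the splitting fields when $A$ is uniformized by a split torus. For a principally polarized variety and an odd period, Clark obtained the bound $g!\per(\xi)^g$ (theorem 2 of \cite{Cla04}; see also \cite{Cla10}).

For a fixed $A/K$, the prime-to-$p$ part of $H^1(K,A)$ is finite, so that the problem is mostly one of wild ramification. In this article we solve it, up to a factor bounded in terms of $A/K$, for every torsor under every abelian variety. Here is the answer; the definitions are given in full in \S\ref{seccar}.

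A finite extension of $K$ changes periods and indices by bounded factors, so we assume that $A$ has split semistable reduction. Let $B$ be the dual variety and let $\omega$ be an invariant differential on $B$. By Tate duality, the character $P \mapsto \Tr_{K/\Qp} \int_0^P \omega \bmod \Zp$ of $B(K)$ is a torsor $\xi_\omega$. These torsors form a subgroup of finite index of $H^1(K,A)$, and it is enough to treat them. The restriction of $\xi_\omega$ to the torus of the Raynaud uniformization of $B$ cuts out an abelian extension of $K$, whose residue degree we call $f(\omega)$.

The form $\omega$ also has a class in $K \otimes D$, where $D$ is the isocrystal of the formal group of $B$, normalized to have slopes in $[0,1[$. The elementary divisors of this class give a finite family of simple isocrystals, of dimensions $h_a$ and slopes $\lambda_a$, together with rational numbers $n_a$, the orders of the poles of the corresponding components. Draw the lines $t \mapsto n_a - \lambda_a t$. The \emph{polygon} $y=y_\omega$ starts from $y(0)=\max_a n_a$, and at each moment it descends with the slope $-\mu$ defined by
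\[ \sum_{\text{lines $a$ already met}} h_a \cdot \max(\mu-\lambda_a,0) = 1. \]
Let $m(\omega)$ be the abscissa at which it reaches $0$, and put $y(t)=0$ for $t \geq m(\omega)$. If no $n_a$ is positive, we put $m(\omega)=0$. Our main result (theorem \ref{main}) is the following, where $v(p)=1$.

\begin{theoA}
There is a constant $C$, depending only on $A/K$, such that for every $\omega$:
\begin{enumerate}
\item if $L$ splits $\xi_\omega$, then $f(\omega)$ divides the residue degree of $L/K$, and the minimal polynomial $X^N+a_1X^{N-1}+\cdots+a_N$ of any uniformizer of $L$ over the maximal unramified subextension of $L/K$ satisfies $v(a_j) \geq y_\omega(v(j))-C$ for all $j$;
\item both the index of $\xi_\omega$ and the least degree of a splitting field lie between $C^{-1} f(\omega) p^{m(\omega)}$ and $C f(\omega) p^{m(\omega)}$.
\end{enumerate}
\end{theoA}

For instance, two lines with $h_a=2$, $\lambda_a=1/2$ and $n_1 \geq n_2 \geq 0$, which is what a supersingular surface typically gives, lead to $m=\max(n_1, \frac{2}{3}(n_1+n_2))$. We do not compute the constant $C$.

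Suppose now that the torus is not trivial, so that the slopes $\lambda_1 \leq \cdots \leq \lambda_h$ of $D$ begin with $\lambda_1=0$. Put
\[ s(\lambda_1,\dots,\lambda_h) = \max_{1 \leq r \leq h} \frac{r}{1+\lambda_1+\cdots+\lambda_r}. \]
We say that $A$ is \emph{special} if there exists $c \in K$ such that $\log_B \iota(p) = c \cdot d\iota$ for every cocharacter $\iota$ of the torus. Maximizing the formula of theorem A, we get the following (theorem \ref{expo}).

\begin{theoB}
Let $s = s(\lambda_1,\dots,\lambda_h)$ if $A$ is special and $s = 1+s(\lambda_2,\dots,\lambda_h)$ otherwise. The ratio $\ind(\xi)/\per(\xi)^s$ is bounded on $H^1(K,A)$. After a finite extension of $K$, it is bounded away from $0$ on an infinite set of torsors.
\end{theoB}

If the toric rank is $1$ and the abelian part of the reduction is supersingular of dimension $g-1 \geq 1$, the exponent is therefore $3-2/g$ when $A$ is absolutely simple, and $2-1/g$ when $A$ has a Tate curve as a factor.

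The study of the norms of a formal group through traces is in the spirit of Mazur \cite{Maz72}, Hazewinkel \cite{Haz74} and Coates and Greenberg \cite{CG96}, who work along a given tower. Here the extension is the unknown. We sort the coefficients of its Eisenstein polynomial by the $p$-adic valuation of their index. To first order, the splitting condition then concerns the sections of a $\phi$-module obtained by modifying an isocrystal, as in the constructions of Berger \cite{Ber08} and Kisin \cite{Kis06}. The numbers $\mu$ above are the Frobenius slopes, in the sense of Kedlaya \cite{Ked05} and of Fargues and Fontaine \cite{FF18}, of these modifications.

In \S\ref{seccar} we recall some Cartier theory and define the polygon, and in \S\ref{seceis} we translate the splitting condition into a condition on Eisenstein polynomials. The linearized problem is solved in \S\ref{seclin}, and the case of a polygon with one side in \S\ref{secone}. Theorem A is proved in \S\ref{secmain} and theorem B in \S\ref{secexp}.

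\section{Torsors, formal groups and Cartier modules}\label{seccar}

Let $k$ be the residue field of $K$, let $W=W(k)$ and $K_0=W[1/p]$, with Frobenius $\sigma$, and let $e=[K:K_0]$. On a vector space endowed with a lattice, $v$ denotes the associated valuation. The valuation of a polynomial is the minimum of those of its coefficients. The letter $C$ and the symbol $O(1)$ denote constants that may change from line to line. They never depend on $\omega$ or on the Eisenstein polynomials under consideration, and \emph{they stay the same when $K$ is replaced by a finite unramified extension} in lemma \ref{cartier} and in \S\S\ref{seceis}--\ref{secone}.

By Tate duality (see \cite[\S I.3]{Mil06}), $H^1(K,A)$ is the group of continuous characters $B(K) \to \QQ/\ZZ$, and the restriction of $\xi$ to $L$ is $\xi \circ \Nm_{L/K}$. Let $\Omega$ be the space of invariant differentials on $B$, with the lattice $\Omega^+$ given by the N\'eron model $\mathcal{B}$. For $\omega \in \Omega$, put $\log_\omega = \langle \omega, \log_B \rangle$ and $\kappa_\omega = \Tr_{K/\Qp} \circ \log_\omega$. The map $\omega \mapsto \kappa_\omega$ is an isomorphism from $\Omega$ onto the space of continuous homomorphisms $B(K) \to \Qp$. The torsors $\xi_\omega = \kappa_\omega \bmod \Zp$ therefore form a subgroup of finite index of $H^1(K,A)$, and $v(\per(\xi_\omega)) = \max(-v(\omega),0)+O(1)$. A torsor of period $P$ has a splitting field of degree $\leq P^{2g}$, so that adding a torsor of bounded period changes the index by a bounded factor.

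By Raynaud's uniformization (see \cite{BL91}), $B$ is the quotient by a constant lattice of an extension of a variety with good reduction by a split torus $\TT$. If $L/K$ is finite with uniformizer $\pi$, then $B(L)$ is generated by $\mathcal{B}^0(\OO_L)$ and the points $\iota(\pi)$, where $\iota$ runs through the cocharacters of $\TT$. The characters $\xi_\omega \circ \iota$ of $K^\times$ define an abelian extension $K_\omega/K$, of residue degree $f(\omega)$. By local class field theory, every splitting field of $\xi_\omega$ contains $K_\omega$.

The formal group $G$ of $\mathcal{B}$ is $p$-divisible. Let $\mathcal{C}$ and $M$ be its groups of $p$-typical curves over $\OO_K$ and over $k$ (see \cite{Zin84}). They are $W$-modules with operators $F$ and $V$, and the reduction map $\gamma \mapsto \overline{\gamma}$ is surjective and respects these structures. The module $M$ is free of finite rank, and on it $FV=VF=p$ and $V$ is topologically nilpotent. Writing $\langle \omega,\gamma \rangle$ for the value of $\omega$ on the tangent vector of $\gamma$, we have
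\[ \log_\omega \gamma(X) = \sum_{i \geq 0} p^{-i} \langle \omega, F^i \gamma \rangle X^{p^i}. \]
Every curve is a convergent sum $\sum_{p \nmid j} \gamma_j(X^j)$ with $\gamma_j \in \mathcal{C}$. If $L/K$ is totally ramified with uniformizer $\pi$, the points $\gamma(\pi^j)$ with $\gamma \in \mathcal{C}$ and $p \nmid j$ thus generate $G(\mm_L)$ topologically. The next lemma is a form of the classical comparison between logarithms and Dieudonn\'e modules (see \cite{Fon77}).

\begin{lemm}\label{cartier}
There is a unique $W$-linear map $\ell_\omega : M \to K$ such that $v(\langle \omega,F^i\gamma \rangle - \ell_\omega(F^i \overline{\gamma})) \geq i+v(\omega)-C$ for all $\gamma \in \mathcal{C}$ and $i \geq 0$.
\end{lemm}

\begin{proof}
We may assume that $v(\omega)=0$. The partial derivatives of $\log_\omega$ have integral coefficients. If $\overline{\gamma}=0$, the coefficients of $\log_\omega \gamma(X)$ are therefore bounded in terms of $e$, that is, $v(\langle \omega, F^i\gamma \rangle) \geq i-C$.

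Choose a $W$-linear section $s : M \to \mathcal{C}$ and define a linear form on $M[1/p]$ by $\ell_i = \langle \omega, F^i s F^{-i}(\cdot) \rangle$. If $u \in M$ and $i \geq j$, then
\[ (\ell_{i+1}-\ell_i)(F^j u) = p^{j-i-1} \langle \omega, F^i (Fs-sF) V^{i+1-j} u \rangle. \]
Since $Fs-sF$ takes its values in the kernel of the reduction map, this has valuation $\geq j-C+v(V^{i+1-j}u)$, which tends to $+\infty$ with $i$. As $\ell_j(F^ju) = \langle \omega, F^j s(u) \rangle$, the limit of the $\ell_i$ has the required property. The difference $\ell$ of two solutions vanishes, because $\ell(u) = p^{-i}\ell(F^iV^iu) \to 0$.
\end{proof}

By uniqueness, $\ell_\omega$ is $K$-linear in $\omega$, functorial in $G$, and compatible with extensions of $K$. In this article, an \emph{isocrystal} is a finite dimensional $K_0$-vector space $D$ with a $\sigma^{-1}$-linear bijection $\psi$ whose slopes belong to $[0,1[$. We always endow it with a lattice $D^+$ stable under $\psi$ and $p\psi^{-1}$. An element $\ell$ of $K \otimes_{K_0} D$ \emph{generates} $D$ if it lies in $K \otimes_{K_0} D'$ for no proper sub-isocrystal $D'$.

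The isocrystal of $G$ is $D=\Hom_W(M,K_0)$, with $\psi(u)=\sigma^{-1} \circ u \circ F$ and $D^+=\Hom_W(M,W)$, so that $\ell_\omega \in K \otimes_{K_0} D$. Its slopes are the slopes $<1$ of the abelian part of the reduction, together with $\dim \TT$ further slopes $0$.

\begin{lemm}\label{generic}
The map $\omega \mapsto \ell_\omega$ is injective. If $\omega_1,\dots,\omega_g$ is a basis of $\Omega$ and $\varpi$ is a uniformizer of a totally ramified extension of $K$ of degree $g$, then $\ell_\omega$ generates $D$ for $\omega=\sum_i \varpi^{i-1}\omega_i$. The same holds for every $p$-divisible formal group.
\end{lemm}

\begin{proof}
If $\ell_\omega=0$, lemma \ref{cartier} over the unramified extensions of $K$ shows that $\log_\omega$ is bounded on $G(\mm_{\overline{K}})$. This group is $p$-divisible, so $\omega=0$. If the second assertion fails, there is $\overline{\gamma} \neq 0$ in $M$ such that $\ell_{\omega_i}(F^j\overline{\gamma})=0$ for all $i$ and $j$. The series $\log_G \gamma(X)$ is then bounded. For $c \gg 0$, the curve $p^c\gamma = \exp_G(p^c\log_G\gamma)$ reduces to $0$, which is impossible since $M$ is torsion free.
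\end{proof}

A semi-abelian variety over a finite field is isogenous to the product of a torus and an abelian variety, so $D$ is semisimple (see \cite{WM71}). Let $E$ run through its simple factors up to isomorphism. Let $\OO_\Delta$ be the maximal order of the division algebra $\Delta=\operatorname{End}(E)$, and choose $E^+$ stable under $\OO_\Delta$. The elements $\alpha(\ell_\omega)$, where $\alpha : D \to E$ is a morphism such that $\alpha(D^+) \subset E^+$, form a finitely generated $\OO_\Delta$-module $\mathcal{N}_E(\omega) \subset K \otimes E$. By the theory of elementary divisors,
\[ \mathcal{N}_E(\omega) = \bigoplus_a \OO_\Delta \cdot \delta_a u_a, \]
where $\delta_a \in \Delta^\times$ and the $u_a$ are part of an $\OO_\Delta$-basis of $\OO_K \otimes_W E^+$. We put $D_a=E$ and $n_a=-v(\delta_a)$, and we call $h_a$ and $\lambda_a$ the dimension and the slope of $D_a$. From now on $a$ runs through the indices obtained from all the $E$. For every set $J$ of indices, $u_J=(u_a)_{a \in J}$ generates $D_J=\oplus_{a \in J} D_a$. The sum of all the $D_a$ is isomorphic to the sub-isocrystal of $D$ generated by $\ell_\omega$. By lemma \ref{generic}, we have $\max_a n_a = -v(\omega)+O(1)$.

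Assume that $\max_a n_a>0$. The polygon is the continuous piecewise affine function $y$ on $[0,m]$ such that $y(0)=\max_a n_a$ and $y(m)=0$, and whose right derivative $-\mu(t)$ is given by
\[ \sum_{a \in J(t)} h_a \max(\mu(t)-\lambda_a,0)=1, \qquad J(t)=\{ a : y(t') \leq n_a-\lambda_a t' \text{ for some } t' \leq t \}. \]
The set $J(t)$ increases, so that $y$ is convex and $[0,m]$ is cut into at most $2g$ \emph{pieces} on which $J(t)$ is constant. We have $1/(2g) \leq \mu(t) \leq 1$, the second inequality because $h_a(1-\lambda_a)$ is a positive integer.

\section{Eisenstein polynomials and traces of logarithms}\label{seceis}

Let $\eis$ be the set of polynomials $Q=1+a_1T+\cdots+a_NT^N$ such that $X^NQ(1/X)$ is an Eisenstein polynomial over $\OO_K$. If $\pi$ is a root of the latter and $\partial=T\,d/dT$, then $\partial \log Q = -\sum_{j \geq 1} S_jT^j$, where $S_j=\Tr_{K(\pi)/K}(\pi^j)$. We put $d(Q)=v(\partial Q)=\min_j v(S_j)$. For a Laurent series $Y=\sum Y_jT^j$ and $x \geq 0$, let
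\[ v_x(Y)=\inf_j \left( v(Y_j)-\frac{jx}{eN} \right). \]
This is the Gauss valuation on a circle, which we call the circle $x$. It is concave in $x$, and it depends on $Q$ through its degree. The roots of $Q$ are on the circle $1$. If $x<1$, then $v_x(Q-1) \geq (1-x)/e$, so that $v_x(\log Q)$ is bounded below in terms of $x$ and $e$. We fix $x_0=2/3$, which lies strictly between $1/p$ and $1$.

Let $D$ be an isocrystal and let $\ell \in K \otimes D$. We write $\Tr$ for $\Tr_{K/K_0}$, and we let $\Tr$ and $\psi$ act on the coefficients of a series. If $\rho=\sum_{j \geq 1}\rho_jT^j \in K[\![T]\!]$ and $v_x(\rho)>-\infty$ for some $x>0$, put
\[ \rho^{[i]}=\sum_{p \nmid j}\rho_{jp^i}T^j \quad\text{and}\quad \Sigma(\rho)=\sum_{i \geq 0}\psi^i \Tr(\rho^{[i]}\ell). \]
We have $\Sigma(\rho(T^p))=\psi\Sigma(\rho)$ and, for every $k \geq 0$,
\begin{equation}\label{tail}
v_{p^kx}\Big(\sum_{i \geq k}\psi^i\Tr(\rho^{[i]}\ell)\Big) \geq v_x(\rho)+v(\ell).
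\end{equation}
We define $Z(Q)=\Sigma(\log Q)$, as well as
\[ z(Q)=v_0(Z(Q)) \quad\text{and}\quad \beta(Q)=v_{x_0}(Z(Q)) \leq z(Q). \]
We add $\ell$ as a subscript when necessary. The series $Z_\ell(Q)$ converges for $x<1$, is $\Qp$-linear in $\ell$, and commutes with morphisms of isocrystals.

\begin{prop}\label{criterion}
Let $L/K$ be finite, and let $Q$ be the polynomial attached to a uniformizer of $L$ over the maximal unramified subextension of $L/K$. For $\omega \neq 0$, we have
\[ \inf_{P \in G(\mm_L)} v(\kappa_\omega(\Nm_{L/K}P)) = \min\big(d(Q)+v(\omega),\, z_{\ell_\omega}(Q)\big)+O(1). \]
\end{prop}

\begin{proof}
Since $\kappa_\omega \circ \Nm_{L/K}=\Tr_{L/\Qp} \circ \log_\omega$, we may assume that $L/K$ is totally ramified. The image of $G(\mm_L)$ under $\log_\omega$ contains the elements of $L$ of valuation $\geq v(\omega)+2$, so the left hand side is $\leq d(Q)+v(\omega)+C$. If $\gamma \in \mathcal{C}$ and $p \nmid j$, then
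\[ \Tr_{L/\Qp}\log_\omega\gamma(\pi^j)=\Tr_{K/\Qp}\sum_{i \geq 0}p^{-i}\langle\omega,F^i\gamma\rangle S_{jp^i}. \]
By lemma \ref{cartier}, replacing $\langle\omega,F^i\gamma\rangle$ with $\ell_\omega(F^i\overline{\gamma})$ produces an error of valuation $\geq d(Q)+v(\omega)-C$. The expression then becomes $-j\Tr_{K_0/\Qp}(Z_j(\overline{\gamma}))$, where $Z_j \in D$ is the coefficient of $T^j$ in $Z(Q)$. Its minimal valuation for $\overline{\gamma} \in M$ is $v(Z_j)$.
\end{proof}

Until the end of \S\ref{secone}, we assume that $0 \leq v(\ell) \leq 1$. In the present section, the constants do not otherwise depend on $\ell$. If $p$ divides the degree of $Q$, there is a unique decomposition
\[ Q(T)=Q'(T^p)+R(T), \]
where $Q' \in \eis$ and all the exponents of $R$ are prime to $p$.

\begin{lemm}\label{step}
We have $Z(Q)=\psi Z(Q')+\Tr(\ell R/Q'(T^p))+\eps$, where the middle term satisfies $v_{x_0} \geq v(R)-1$ and $v_{x_0}(\eps) \geq 2v(R)-C$.
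\end{lemm}

\begin{proof}
The series $\rho=R/Q'(T^p)$ only has exponents prime to $p$, and $v_{x_0}(\rho) \geq v(R)-x_0/e \geq 1/(3e)$. Hence $v_{x_0}(\log(1+\rho)-\rho) \geq 2v(R)-C$. Apply $\Sigma$ to $\log Q=\log Q'(T^p)+\log(1+\rho)$ and use \eqref{tail}.
\end{proof}

\begin{lemm}\label{trace}
If $Q \in \eis$ and $R \in T \cdot K[T]$ has degree $\leq \deg Q$, then $v_0(\Tr(\ell R/Q)) \leq v(R)+C$.
\end{lemm}

\begin{proof}
Let $L=K(\pi)$. Comparing dimensions, we see that $R/Q=\sum_{j \geq 1}\Tr_{L/K}(c\pi^j)T^j$ for some $c \in L$. Since $\OO_L=W[\pi]$, the $W$-module spanned by the coefficients of $R/Q$ is the fractional ideal $\Tr_{L/K}(c\,\mm_L)$, whose valuation is $v_0(R/Q)=v(R)$. It remains to observe that $\Tr$ increases the valuation of a fractional ideal by at most that of the different of $K/K_0$.
\end{proof}

The following rough estimate guarantees that the linearization of lemma \ref{step} is accurate as soon as $z(Q)$ is large.

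\begin{prop}\label{rough}
If $z(Q) \geq n$ and $n$ is larger than a constant, then $p$ divides $\deg Q$, and the three numbers $\beta(Q)$, $v(R)$ and $z(Q')$ are $\geq n-C\log n$.
\end{prop}

\begin{proof}
Put $H_i=\Tr((\log Q)^{[i]}\ell)$ and $Z_{\geq k}=\sum_{i \geq k}\psi^iH_i$. We have
\[ \partial H_i=-p^{-i}\sum_\tau \tau(\ell) \cdot \frac{T_\tau+\cdots+T_\tau^{p-1}}{1-T_\tau^p}, \qquad T_\tau=\tau(\pi)^{p^i}T, \]
where $\tau$ runs through the $eN$ embeddings of $K(\pi)$ over $K_0$. Thus $\partial\psi^iH_i$ is a rational function that vanishes at $0$ and at $\infty$, and satisfies $v_x \geq -i$ for $x \neq p^i$. It has a denominator $U_i \in 1+T \cdot W[T]$ whose roots are on the circle $p^i$, with $-px \leq v_x(U_i) \leq 0$.

Let $k$ be the least integer such that $p^k \geq n$, let $x'=p^kx_0$, and let $U=U_0 \cdots U_{k-1}$. By \eqref{tail}, the power series $U\partial Z(Q)$ converges for $x<p^k$, and it satisfies $v_{x'} \geq -pkx'-k-C$. It also satisfies $v_0 \geq n$. By concavity, $v_x(U\partial Z(Q)) \geq n-Cx\log n$ for $0 \leq x \leq x'$.

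Take $x=p^ix_0$ with $i<k$, divide by $U$, and expand the result on the circle $x$. The terms $\partial\psi^{i'}H_{i'}$ with $i'<i$ only contribute negative powers of $T$, so the part with positive exponents is $\partial Z_{\geq i}$. As $\partial$ is an isometry on series with exponents prime to $p$, we get
\[ v_{p^ix_0}(Z_{\geq i}) \geq n-Cp^i\log n. \]
For $i=0$, this is the bound for $\beta(Q)$. Taking differences, we find that $v_0(H_i) \geq n-Cp^i\log n$ for $i<k-1$. Moreover $v_0(H_i) \geq -C$ for all $i$. Lemma \ref{trace}, applied to $\partial Q$, gives $d(Q) \geq \inf_i(i+v_0(H_i))-C$. Therefore $d(Q)$ tends to $+\infty$ with $n$, uniformly in $Q$.

Since $d(Q) \leq v(N)+1$, the degree $N$ is divisible by $p$ if $n$ is large, and $v(R) \geq d(Q)$ is large as well. As in lemma \ref{step}, $H_0-\Tr(\ell R/Q'(T^p))$ has valuation $\geq 2v(R)-C$. Lemma \ref{trace} then implies that $v(R) \geq v_0(H_0)-C \geq n-C\log n$. The bound for $z(Q')$ now follows from lemma \ref{step}.
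\end{proof}

\section{Reminders and complements on modifications of isocrystals}\label{seclin}

In this section and the next, $D$ is an isocrystal with slopes $\lambda_1,\dots,\lambda_h$, and $\ell$ generates $D$. We put $\mu=(1+\lambda_1+\cdots+\lambda_h)/h \leq 1$, and we assume that $\lambda_i<\mu$ for all $i$. The constants may depend on $D$ and $\ell$.

Fix $Q \in \eis$ of degree $N$, and let $v_x$ be relative to $Q$. For $j \geq 0$, put $x_j=x_0/p^j$ and $w_j(Y)=v_{x_j}(\psi^jY)$. Let $\mathcal{S}_j$ be the space of series in $D[\![T]\!]$ that converge on the circle $x_j$ and only have exponents prime to $p$. On $\mathcal{S}_{j-1}$, we have $w_j \geq w_{j-1}$. For $j \geq 1$ and $R \in K[T]$, put
\[ \eta_j(R)=\psi^{-j}\Tr\big(\ell R/Q(T^{p^j})\big). \]
Let $\mathcal{R}_j$ be the space of polynomials of degree $<p^jN$ that only have exponents prime to $p$. If $R \in \mathcal{R}_j$, then $\eta_j(R) \in \mathcal{S}_j$, and lemma \ref{trace} gives
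\begin{equation}\label{size}
w_j(\eta_j(R))=v(R)+O(1).
\end{equation}
A \emph{trajectory} is a sequence $(Y_j)_{j \geq 0}$ such that $Y_0 \in \mathcal{S}_0$ and $Y_j=Y_{j-1}+\eta_j(R_j)$ with $R_j \in \mathcal{R}_j$. By \eqref{size}, we then have $v(R_j) \geq \min(w_j(Y_j),w_{j-1}(Y_{j-1}))-C$. Our goal is the following result.

\begin{prop}\label{linear}
There is a constant $C$, independent of $Q$, with the following properties.
\begin{enumerate}
\item Every $Y_0 \in \mathcal{S}_0$ begins a trajectory such that $w_j(Y_j)$ and $v(R_j)$ are $\geq w_0(Y_0)+\mu j-C$ for all $j$.
\item If a trajectory satisfies $w_j(Y_j) \geq b+\mu j$ for $0 \leq j \leq k$, and $w_k(Y_k) \geq b+b'+\mu k$ with $b' \geq 0$, then $w_j(Y_j) \geq b+b'/2+\mu j-C$ for $1 \leq j \leq k$.
\end{enumerate}
\end{prop}

To get a constant that does not depend on $Q$, we move to the rings of Fargues and Fontaine (see \cite[ch.~1]{FF18}). Let $\ainf=W(\OO_{\Cp^\flat})$, with its Frobenius $\phi$ and the map $\theta : \ainf \to \OO_{\Cp}$, and let $\BB^b=\ainf[1/p,1/[p^\flat]]$. For $x>0$, the formula $v_x(\sum p^i[c_i])=\inf_i(i+xv(c_i))$ defines a valuation on $\BB^b$. If $I \subset {]0,+\infty[}$ is a compact interval, $\BB_I$ is the completion of $\BB^b$ for the $v_x$ with $x \in I$. The valuation of an element of $\BB_I$ is concave in $x$, and $v_{x/p} \circ \phi=v_x$.

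Choose a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, and put $X=[\pi^\flat]$ and $T=1/X$. This embeds into $\BB_I$ the ring $\mathcal{A}_I$ of Laurent series over $K_0$ that converge for $x \in I$, and the two definitions of $v_x$ agree. We let $\phi$ act on $D \otimes \BB^b$ as $\psi^{-1} \otimes \phi$. We extend $w_j$ to $D \otimes \BB_{\{x_j\}}$ by means of the lattice $\psi^{-j}D^+$, so that $w_j \circ \phi^j=w_0$. For $I \subset {]0,1[}$, put
\[ \mathcal{M}_I=D \otimes \BB_I+\sum_{j \geq 1}\BB_I \cdot \eta_j(1). \]
Only the terms with $p^{-j} \in I$ matter. We have $\eta_j(1)=\phi^j(\Tr(\ell/Q))$. The minimal polynomial of $\pi$ over $K_0$, evaluated at $X$, generates $\ker\theta$. Its product with $\Tr(\ell/Q)$ lies in $D \otimes \BB^b$, and $\theta$ maps this product to a nonzero multiple of $\ell$. Hence $\mathcal{M}_I$ is obtained from $D \otimes \BB_I$ by allowing simple poles, in the direction of $\ell$ and of its Frobenius translates, along the Frobenius orbit of $\ker\theta$. In particular, it depends neither on $Q$ nor on an unramified extension of $K$.

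\begin{lemm}\label{basis}
The modules $\mathcal{M}_I$ have a common basis $e_1,\dots,e_h$, independent of $Q$, such that the valuations $u_x(\sum c_ie_i)=\min_i v_x(c_i)$ satisfy $w_j=u_{x_j}+\mu j+O(1)$ for all $j \geq 0$.
\end{lemm}

\begin{proof}
Filter $K \otimes D$ by $\mathrm{Fil}^0=K \otimes D$, $\mathrm{Fil}^1=K\ell$ and $\mathrm{Fil}^2=0$. The filtered $\phi$-module $(D,\psi^{-1},\mathrm{Fil})$ has slope $(t_H-t_N)/h=\mu$. A proper subobject does not contain $\ell$, so its slope is an average of some of the $\lambda_i$ and is $<\mu$. The filtered $\phi$-module is thus semistable.

The functor from filtered $\phi$-modules to vector bundles on the Fargues--Fontaine curve preserves ranks, degrees and Harder--Narasimhan filtrations (\cite[\S 10.5]{FF18}; compare \cite[\S IV]{Ber08}). A semistable bundle of slope $\mu$ is a direct sum of copies of $\OO(\mu)$ (\cite[\S 8.2]{FF18}; see also \cite{Ked05}). The $\mathcal{M}_I$ are the sections of the $\phi$-module attached to our bundle, and this $\phi$-module therefore has a basis, defined for all $x>0$, such that $\phi^h(e_i)=p^{-h\mu}e_i$.

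If $j=hc+j'$ with $0 \leq j'<h$, then $\phi^{-j}(\sum c_ie_i)=p^{hc\mu}\sum\phi^{-j}(c_i)\phi^{-j'}(e_i)$. The lemma follows by comparing a basis of $D^+$ with the $h$ bases $(\phi^{-j'}e_i)_i$ of $D \otimes \BB_{\{x_0\}}$.
\end{proof}

\begin{lemm}\label{cousin}
If $Y \in D \otimes \BB_{\{x_0\}}$, there is a section $s$ of $\varprojlim_{I \subset ]0,x_0]}\mathcal{M}_I$ such that $u_x(s) \geq w_0(Y)-C$ for all $x \leq x_0$, and such that $Y-s$ lies in the closure of $D \otimes \ainf[1/p]$ for $w_0$.
\end{lemm}

\begin{proof}
Let $C_1$ be such that $u_{x_0} \geq w_0-C_1$. Choose $e_i' \in D \otimes \BB^b$ with $w_0(e_i-e_i') \geq C_1+1$, and then $C_2 \geq 0$ such that $[c]e_i' \in D \otimes \ainf[1/p]$ whenever $v(c) \geq C_2$.

Approximate each coordinate of $Y$ in the basis $(e_i)$ very closely by a finite Teichm\"uller expansion. Split this expansion as $c_i^-+c_i^+$, where $c_i^+$ collects the terms $p^r[c]$ with $v(c) \geq C_2$. We get
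\[ Y=\sum c_i^-e_i+\sum c_i^+e_i'+Y', \qquad w_0(Y') \geq w_0(Y)+1. \]
The middle sum lies in $D \otimes \ainf[1/p]$, and $v_x(c_i^-) \geq w_0(Y)-C_1-C_2$ for all $x \leq x_0$. Repeat with $Y'$, and so on, and let $s$ be the total of the first sums.
\end{proof}

\begin{proof}[Proof of proposition \ref{linear}]
We use the following remark twice. If $\deg R<p^iN$, the rational function $\eta_i(R)$ vanishes at $\infty$ and has its poles on the circle $p^{-i}$. Its expansion on the circle $x_j$ is therefore its Taylor series if $i \leq j$, and only has negative powers of $T$ if $i>j$.

Let us prove (1). The ring $\ainf$ is complete for the regular sequence $(p,X)$. It is thus a topologically free $W[\![X]\!]$-module, on any lift of a $k$-basis of $\ainf/(p,X)$. Choose such a lift containing $1$, and let $\Pi : \ainf \to W[\![X]\!]$ be the coefficient of $1$. Extend $\Pi$ to $\BB^b$ by linearity. A Teichm\"uller element $[c]$ is divisible by $X^{\lfloor v(c)/v(\pi) \rfloor}$, so that $v_x \circ \Pi \geq v_x-1$ for $x \leq 1$. Hence $\Pi$ extends to compatible $\mathcal{A}_I$-linear retractions $\BB_I \to \mathcal{A}_I$.

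Apply $\Pi$ to the section given by lemma \ref{cousin} for $Y_0$. We obtain a section $s$ of the modules $D \otimes \mathcal{A}_I+\sum_j\mathcal{A}_I \cdot \eta_j(1)$. By lemma \ref{basis}, we have $w_j(s) \geq w_0(Y_0)+\mu j-C$. On the circle $x_0$, the series $s-Y_0$ has no positive powers of $T$. By Weierstrass division, the polar part of $s$ on the circle $p^{-i}$ is $\eta_i(\widetilde{R}_i)$ for some $\widetilde{R}_i \in K[T]$ of degree $<p^iN$. Let $R_i$ be the part of $\widetilde{R}_i$ with exponents prime to $p$.

The Laurent series $s-\sum_{i \leq j}\eta_i(\widetilde{R}_i)$ converges on $[x_j,x_0]$, and by the remark its part with positive exponents is $Y_0$. On the circle $x_j$, the part of $s$ with positive exponents prime to $p$ is consequently $Y_j=Y_0+\sum_{i \leq j}\eta_i(R_i)$. Hence $w_j(Y_j) \geq w_j(s)$, which proves (1).

For (2), view $s=Y_k$ as an element of $\mathcal{M}_{[x_k,x_0]}$. We have $v(R_i) \geq b+\mu i-C$. The slopes of $D$ are $<\mu$, so $\psi^{-i}$ lowers valuations by at most $\mu i+C$. As $v_{x_0}(R_i/Q(T^{p^i})) \geq v(R_i)-1$, we find that $w_0(s) \geq b-C$. Lemma \ref{basis} gives $u_{x_0}(s) \geq b-C$ and $u_{x_k}(s) \geq b+b'-C$. Since $x_j \leq x_0/2$ for $j \geq 1$, concavity implies that $u_{x_j}(s) \geq b+b'/2-C$. Finally $Y_j$ is the part of $s$ with positive exponents on the circle $x_j$, so $w_j(Y_j) \geq w_j(s) \geq b+b'/2+\mu j-C$.
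\end{proof}

\section{Polygons with one side}\label{secone}

We keep $D$, $\ell$ and $\mu$ as in \S\ref{seclin}. A \emph{chain} is a sequence $Q_0,Q_1,\dots$ in $\eis$ such that $Q_j'=Q_{j-1}$; we write $Q_j=Q_{j-1}(T^p)+R_j$. All the polynomials of a chain have the same leading coefficient. If $Q=1+\sum a_jT^j$, we put $r_i(Q)=\min\{v(a_j) : v(j)=i\}$.

\begin{theo}\label{oneside}
There are constants $q$ and $C$ such that the following holds, with $z$ and $\beta$ computed for any $\ell' \in K \otimes D$ satisfying $v(\ell'-\ell) \geq q$.
\begin{enumerate}
\item If $\beta(Q_0) \geq n \geq 2q$, there is an infinite chain starting from $Q_0$ such that $\beta(Q_j)$ and $v(R_j)$ are $\geq n+\mu j-C$ for all $j$.
\item If $z(Q) \geq n$, then $r_i(Q) \geq n-\mu i-C$ for all $i \geq 0$.
\end{enumerate}
\end{theo}

In particular, $q$ and $C$ can be chosen uniformly when $\ell$ runs through a compact set of generators of $D$.

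\begin{proof}
Except in the last line of the proof, the constants $C$ do not depend on $q$, and we take $q$ large with respect to them. Consider a chain such that $v(R_j) \geq q$ for all $j$, and use the notation of \S\ref{seclin} for $Q_0$ and $\ell$. Put $Z_j=\psi^{-j}Z_{\ell'}(Q_j)$, so that $w_j(Z_j)=\beta(Q_j)$. Since $v(\ell'-\ell)$ and $v(Q_{j-1}(T^p)-Q_0(T^{p^j}))$ are $\geq q$, lemma \ref{step} gives
\begin{equation}\label{rec}
Z_j=Z_{j-1}+\eta_j(R_j)+\eps_j, \qquad w_j(\eps_j) \geq v(R_j)+q-C.
\end{equation}
Put $\eps_0=Z_0$. For each $i \geq 0$, apply (1) of proposition \ref{linear} to $Q_0(T^{p^i})$ and $\psi^i\eps_i$. We get polynomials $R_{i,j} \in \mathcal{R}_j$ for $j>i$ such that, if $\eps_{i,j}=\eps_i+\sum_{i<j' \leq j}\eta_{j'}(R_{i,j'})$, then
\begin{equation}\label{corr}
w_j(\eps_{i,j}),\ v(R_{i,j}) \geq w_i(\eps_i)+\mu(j-i)-C.
\end{equation}

To prove (1), define the chain inductively by $R_j=\sum_{0 \leq i<j}R_{i,j}$. Assume that $w_i(\eps_i) \geq n+\mu i$ for all $i<j$, as is the case for $j=1$. Then $v(R_j) \geq n+\mu j-C \geq q$, and \eqref{rec} gives $w_j(\eps_j) \geq n+\mu j$. Finally $Z_j=\sum_{0 \leq i \leq j}\eps_{i,j}$, so $\beta(Q_j) \geq n+\mu j-C$.

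For (2), we may assume that $n \geq 2q$. Apply the operation $Q \mapsto Q'$ as long as $z \geq 2q$, which proposition \ref{rough} allows. We obtain a chain $Q_0,\dots,Q_k=Q$ with $k \geq 1$, such that $z(Q_0)<2q \leq z(Q_1)$ and $v(R_j) \geq q$ for all $j$. The same proposition, applied to $Q_1$ with $\min(z(Q_1),3q)$ in place of $n$ and then to $Q_0$, shows that
\begin{equation}\label{top}
\beta(Q_1) \leq z(Q_1) \leq \beta(Q_0)+C\log q.
\end{equation}
Let $b=\min_{0 \leq j \leq k}(\beta(Q_j)-\mu j)$. By \eqref{size} and \eqref{rec}, we have $v(R_j) \geq b+\mu j-C$.

We claim that $b>n-\mu k-q$. Suppose not, and extend the chain by $R_{k+1}=0$. Since $Z(Q_{k+1})=\psi Z(Q_k)$, concavity gives
\[ \beta(Q_{k+1}) \geq (1-1/p)\,z(Q_k)+\beta(Q_k)/p \geq b+\mu k+q/2. \]
By \eqref{rec}, the sequence $Y_j=Z_j-\sum_{1 \leq i \leq j}\eps_{i,j}$ is a trajectory. By \eqref{rec} and \eqref{corr}, we have $w_j(Z_j-Y_j) \geq b+\mu j+q-C$. We can thus apply (2) of proposition \ref{linear} to $Y_0,\dots,Y_{k+1}$, with $b-C$ in place of $b$ and with $b'=q/2$. It follows that
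\[ \beta(Q_j)-\mu j \geq b+q/4-C \quad\text{for } 1 \leq j \leq k. \]
The minimum $b$ is then attained at $j=0$, and the case $j=1$ contradicts \eqref{top}. This proves the claim.

Now let $C$ depend on $q$. If $i<k$, then $r_i(Q)=v(R_{k-i}) \geq n-\mu i-C$; if $i \geq k$, then $n-\mu i<b+q<3q$ and there is nothing to prove.
\end{proof}

\section{The index of a torsor}\label{secmain}

We return to the notation of \S\ref{seccar}. In this section we prove the following statement, which implies theorem A.

\begin{theo}\label{main}
There is a constant $C$ such that for every $\omega \in \Omega$:
\begin{enumerate}
\item if $L$ splits $\xi_\omega$ and $Q$ is attached to $L$ as in proposition \ref{criterion}, then $r_i(Q) \geq y_\omega(i)-C$ for all $i$; moreover $f(\omega)$ divides $f(L/K)$, and $v(e(L/K)) \geq m(\omega)-C$;
\item the torsor $\xi_\omega$ has a splitting field of degree $\leq Cf(\omega)p^{m(\omega)}$.
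\end{enumerate}
\end{theo}

If no $n_a$ is positive, the period of $\xi_\omega$ is bounded and the theorem is clear. We therefore assume that $m>0$. Write $z_a$ and $\beta_a$ for the functions attached to $(D_a,u_a)$. Since $Z_\ell(Q)$ commutes with morphisms and $D$ is a sum of simple isocrystals, the definition of the $n_a$ gives
\begin{equation}\label{split}
z_{\ell_\omega}(Q)=\min_a(z_a(Q)-n_a)+O(1).
\end{equation}
Let $Q^{(i)}$ be the result of applying $Q \mapsto Q'$ to $Q$ a total of $i$ times, when this is possible. For $i_1 \leq i_2$, lemma \ref{step} gives
\begin{equation}\label{drift}
Z_{u_a}(Q^{(i_1)})=\psi^{i_2-i_1}Z_{u_a}(Q^{(i_2)})+\sum_{i_1 \leq i<i_2}\psi^{i-i_1}Y_i,
\end{equation}
where $v_{x_0}(Y_i) \geq r_i(Q)-C$ relative to $Q^{(i)}$, and a fortiori relative to $Q^{(i_1)}$. On $D_a$, the operator $\psi^i$ adds $\lambda_ai+O(1)$ to valuations. This leads us to put
\[ n_a(t)=\min\Big(n_a,\ \min_{0 \leq t' \leq t}(y(t')+\lambda_at')\Big)-\lambda_at, \]
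so that $n_a(0)=n_a$ and $n_a(t) \leq y(t)$.

\begin{lemm}\label{piece}
Let $[t_1,t_2]$ be a piece on which $y$ has slope $-\mu$, and let $J=\{a \in J(t_1) : \lambda_a<\mu\}$.
\begin{enumerate}
\item Theorem \ref{oneside} applies to $(D_J,u_J)$ with this $\mu$, and with constants independent of $\omega$.
\item If $a \in J$, then $n_a(t)=y(t)$ on $[t_1,t_2]$.
\item If $a \notin J$, then $n_a(t)+\lambda_at$ is constant on $[t_1,t_2]$.
\end{enumerate}
\end{lemm}

\begin{proof}
The hypotheses of \S\ref{seclin} hold because $\sum_{a \in J}h_a(\mu-\lambda_a)=1$. There are finitely many possibilities for $D_J$, and the families that can be completed to $\OO_\Delta$-bases form a compact set, whence (1). If $a \in J$, then $y(t)+\lambda_at$ decreases on $[0,t_2]$ and is $\leq n_a$ at $t_1$, whence (2). If $a \notin J$, then on $[t_1,t_2]$ this function is either $\geq n_a$ or nondecreasing, whence (3).
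\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The functions $y$ and $n_a(\cdot)$ are $1$-Lipschitz, so replacing the endpoints of the pieces by their integer parts changes each estimate below by $O(1)$. We do so without changing the notation. There are at most $2g$ pieces, and we may enlarge $C$ at each of them.

Let us prove (1). The assertion about $f(\omega)$ holds because $K_\omega \subset L$. By proposition \ref{criterion} and \eqref{split}, we have $z_a(Q) \geq n_a-C$ for all $a$. Let $[t_1,t_2]$ be a piece, and assume that $r_i(Q) \geq y(i)-C$ for $i<t_1$. If $y(t_1) \leq C+1$, it is enough to enlarge $C$. Otherwise $r_i(Q)>1$ for all $i<t_1$. Since the leading coefficient of $Q$ has valuation $\leq 1$, its degree is then divisible by $p^{t_1}$, and $Q^{(t_1)}$ is defined.

By \eqref{drift}, we have $z_a(Q^{(t_1)}) \geq n_a(t_1)-C$, and this is $y(t_1)-C$ if $a \in J$. Part (2) of theorem \ref{oneside}, applied to $D_J$ and $Q^{(t_1)}$, gives $r_i(Q) \geq y(i)-C$ for $t_1 \leq i \leq t_2$. The inequality therefore holds for all $i$. For $i=v(e(L/K))$ it implies that $y(i) \leq C+1$, so $i \geq m-2g(C+1)$.

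We turn to (2), and first choose a starting polynomial. Let $n_*$ be a constant, large with respect to those of lemma \ref{piece}. For a large integer $k$, let $L_0$ be a field that splits the finitely many torsors $\xi_{\omega'/p^k}$ with $\omega' \in \Omega^+$. It does not depend on $\omega$. Let $L_1$ be the maximal unramified subextension of $K_\omega L_0/L_0$, so that $[L_1:K] \leq [L_0:K]^2f(\omega)$. Let $\pi_1$ be a uniformizer of $L_1$ that is a norm from $K_\omega L_0$. For every cocharacter $\iota$, we then have
\begin{equation}\label{norm}
\xi_\omega(\iota(\Nm_{L_1/K}\pi_1))=0.
\end{equation}
Let $K'$ be the maximal unramified subextension of $L_1/K$, and let $Q^{(m)}$ be the polynomial attached to $\pi_1$ over $K'$. By proposition \ref{criterion}, $z_{\ell_{\omega'}}(Q^{(m)}) \geq k-C$ for all $\omega' \in \Omega^+$. Each $u_a$ lies in the unit ball of the finite dimensional $\Qp$-vector space spanned by the $\alpha(\ell_{\omega'})$ with $\alpha \in \Hom(D,D_a)$, so $z_a(Q^{(m)}) \geq k-C$. By proposition \ref{rough}, we can fix $k$, independently of $\omega$, so that $\beta_a(Q^{(m)}) \geq n_*$ for all $a$.

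We now construct a chain $Q^{(m)},\dots,Q^{(0)}=Q$ over $K'$, going through the pieces from right to left. We require that $r_i(Q) \geq y(i)+n_*-C$ for $i<m$, and that
\[ \beta_a(Q^{(t)}) \geq n_a(t)+n_*-C \]
for all $a$ at every endpoint $t$, where $C$ does not depend on $n_*$. The last inequality holds at $t=m$. Assume that it holds at $t_2$. Part (1) of theorem \ref{oneside}, applied to $D_J$ with $n=y(t_2)+n_*-C$, extends the chain to $t_1$. It gives the required bounds for the $r_i$, and for $\beta_a(Q^{(t_1)})$ when $a \in J$. If $a \notin J$ and $t_1 \leq i \leq t_2$, lemma \ref{piece} shows that
\[ y(i)+\lambda_a(i-t_1) \geq n_a(i)+\lambda_a(i-t_1)=n_a(t_1), \]
and the bound for $\beta_a(Q^{(t_1)})$ follows from \eqref{drift}.

Let $L=K'(\pi)$ be the field defined by $Q$. Its degree over $K$ is $p^m[L_1:K] \leq Cf(\omega)p^m$. It is enough to show that $\xi_\omega \circ \Nm_{L/K}$ has bounded order, since an extension of $L$ of bounded degree will then split $\xi_\omega$. The group $B(L)$ is generated by $G(\mm_L)$, by $\mathcal{B}^0(\OO_{K'})$ and by the $\iota(\pi)$, and we consider these in turn.

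We have $z_a(Q) \geq n_a-C$ for all $a$. Since $y$ is $1$-Lipschitz, we also have $m \geq y(0)-1$ and $d(Q)=\min_i(r_i(Q)+i) \geq y(0)-C \geq -v(\omega)-C$. By \eqref{split} and proposition \ref{criterion}, our character has bounded order on $G(\mm_L)$. On $\mathcal{B}^0(\OO_{K'})$, the map $\Nm_{L/K'}$ is multiplication by a multiple of $p^m$, and $p^m\xi_\omega$ has bounded order. Finally $Q$ and $Q^{(m)}$ have the same leading coefficient, so $\Nm_{L/K'}\pi=\pm\Nm_{L_1/K'}\pi_1$. By \eqref{norm}, the values of our character at the $\iota(\pi)$ are killed by $2$.
\end{proof}

\section{The period-index exponent for bad reduction}\label{secexp}

Assume that $\TT \neq 1$, and let $0=\lambda_1 \leq \cdots \leq \lambda_h$ be the slopes of $D$. Put $s_0=s(\lambda_1,\dots,\lambda_h)$. If $A$ is not special, then $g \geq 2$; in this case we put $s_1=s(\lambda_2,\dots,\lambda_h)$, and we have $s_0 \leq 1+s_1$.

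\begin{theo}\label{expo}
Let $s=s_0$ if $A$ is special and $s=1+s_1$ otherwise.
\begin{enumerate}
\item We have $\ind(\xi) \leq C\per(\xi)^s$ for all $\xi \in H^1(K,A)$.
\item Over a suitable finite extension of $K$, there is a differential $\omega \neq 0$ such that the torsors $\xi=\xi_{\omega/p^n}$ satisfy $\ind(\xi) \geq C^{-1}\per(\xi)^s$ for all $n \geq 0$.
\end{enumerate}
\end{theo}

\begin{proof}
For any list of slopes, the solution of $\sum_i\max(\mu-\lambda_i,0)=1$ is the inverse of the function $s$ of that list. In particular $\mu(t) \geq 1/s_0$ for every polygon. Let $\log$ be the logarithm on $K^\times$ such that $\log p=0$. If $\iota$ is a cocharacter of $\TT$ and $c \in K^\times$, then
\begin{equation}\label{char}
\kappa_\omega(\iota(c))=\Tr_{K/\Qp}\big(\langle\omega,d\iota\rangle\log c+v(c)\log_\omega\iota(p)\big).
\end{equation}
If $\xi_\omega \circ \iota$ is unramified, we therefore have $v(\langle\omega,d\iota\rangle) \geq -C$.

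For (1), we may assume that $\xi=\xi_\omega$. Write $\per(\xi)=p^n$ and $f(\omega)=p^j$. We have $y(0) \leq n+C$, and hence $m \leq s_0n+C$. By theorem \ref{main}, we must show that $m+j \leq sn+C$, and we may assume that $j>0$. There is a cocharacter $\iota$ such that $\xi \circ \iota$ is unramified of order $p^j$. If $A$ is special, then $\log_\omega\iota(p)$ is a fixed multiple of $\langle\omega,d\iota\rangle$, so \eqref{char} shows that $j \leq C$, and we are done.

Suppose that $A$ is not special, and write $\iota=b\iota_0$ with $b \in \ZZ$ and $\iota_0$ primitive. The order of $\xi \circ \iota_0$ is $p^{j+v(b)} \leq p^n$, so $v(\langle\omega,d\iota_0\rangle) \geq -(n-j)-C$. There is thus a differential $\omega'$ such that $\langle\omega',d\iota_0\rangle=0$ and $v(\omega-\omega') \geq -(n-j)-C$.

Let $E$ be the isocrystal of the formal multiplicative group. The nonzero morphism $D \to E$ induced by $\iota_0$ kills $\ell_{\omega'}$, so the rank of $\mathcal{N}_E(\omega')$ is less than the multiplicity of $E$ in $D$. After multiplication by $p^{n-j+C}$, for a large integer $C$, the modules $\mathcal{N}_E(\omega)$ and $\mathcal{N}_E(\omega')$ agree modulo $\OO_K \otimes E^+$. The slopes of the $D_a$ with $n_a>n-j+C$ consequently form a sublist of $\lambda_2,\dots,\lambda_h$. Hence $\mu(t) \geq 1/s_1$ as long as $y(t)>n-j+C$, and
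\[ m+j \leq s_1j+s_0(n-j)+j+C \leq (1+s_1)n+C. \]

For (2), fix $\omega \neq 0$, and let $1/\mu$ be the function $s$ of the slopes of the isocrystal generated by $\ell_\omega$. The constants may now depend on $\omega$. For $\omega/p^n$, all the $n_a$ are $n+O(1)$. The polygon descends at a rate $\geq \mu$, so within a bounded time it meets all the lines with $\lambda_a<\mu$, and from then on its slope is $-\mu$. Thus $m(\omega/p^n)=n/\mu+O(1)$. If $A$ is special, we conclude by taking for $\omega$ the differential of lemma \ref{generic}.

If $A$ is not special, there is a primitive $\iota$ such that $\log_B\iota(p) \notin K \cdot d\iota$, and so there is $\omega_1 \in \Omega$ with $\langle\omega_1,d\iota\rangle=0$ and $\log_{\omega_1}\iota(p) \neq 0$. Complete $\omega_1$ to a basis of the invariant differentials of $G/\iota(\widehat{\mathbf{G}}_m)$, and apply lemma \ref{generic} to this formal group. Over a finite extension of $K$, we get $\omega$ such that $1/\mu=s_1$, $\langle\omega,d\iota\rangle=0$ and $\log_\omega\iota(p) \neq 0$. After multiplying $\omega$ by a scalar, the trace of $\log_\omega\iota(p)$ to $\Qp$ is nonzero. By \eqref{char}, we then have $v(f(\omega/p^n)) \geq n-C$, and theorem \ref{main} gives the result.
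\end{proof}

\begin{rema}
The product of a Tate curve and a variety with good reduction is special. On the other hand, an absolutely simple variety with $0<\dim\TT<g$ is not. Indeed, every element of the period lattice has a nonzero multiple of the form $P+\iota(p)$ with $P \in \mathcal{B}^0(\OO_K)$. If $A$ is special, then $\log_BP=-c \cdot d\iota$ is tangent to $\TT$, so the image of $P$ in the abelian quotient is torsion. A subgroup of finite index of the lattice is then contained in $\TT(K)$, and the image of $\TT$ in $B$ is an abelian subvariety of dimension $\dim\TT$.
\end{rema}

\end{document}
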